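\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,braket,booktabs,algorithm,algorithmic}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\FI}{\mathrm{FI}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\algname}[1]{\textup{\texttt{#1}}}
\newcommand{\GM}{\algname{GaussianMean}}

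\title{Near-Optimal Quantum Speedups for High-Accuracy Sampling\\ with Stochastic Oracles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the quantum query complexity of sampling from $\pi\propto e^{-f}$ on $\R^d$, where $f$ is an average of $n$ components that are $L$-smooth and $\pi$ satisfies a log-Sobolev inequality with constant $\alpha=L/\kappa$. Given a starting point with optimality gap $\Delta$ and gradient variance $\sigma^2$, our algorithm reaches Kullback--Leibler error $\epsilon$ with
\[
\tO\big(\kappa\sqrt{d+\Delta}+\min\{n,\sigma/\sqrt\alpha\}\big)
\]
expected queries to component gradients or component values. The dependence on $1/\epsilon$ is polylogarithmic. For $\Delta=\tO(d)$ this gives $\tO(n+\kappa\sqrt d)$, improving both the quantum bound $\tO(\kappa^2(n\sqrt d+n^{1/3}d^{3/2}/\epsilon))$ of Ozgul, Li, Mahdavi and Wang and the later classical bound $\tO(n+\kappa\sqrt{nd})$ of Chen, Chewi, Daskalakis and Rakhlin. We prove that our bound is optimal up to logarithmic factors whenever $n\ge\kappa\sqrt{d+\Delta}$, and that classical algorithms need $\Omega(\min\{n,\kappa^2(d+\Delta)+\sigma^2/\alpha\})$ queries. We also obtain polylogarithmic dependence on $1/\epsilon$ when the noise only has bounded variance, which is impossible classically. The main tool is a quantum mean estimator whose error is a prescribed Gaussian and whose query cost does not depend on the dimension. This error then serves as the sampler's own noise.
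\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Motivation}
Many tasks in Bayesian statistics, machine learning and statistical physics reduce to drawing a sample from a Gibbs distribution
\[
\pi(x)=\frac{e^{-f(x)}}{\int e^{-f(y)}\,\mathrm dy},\qquad x\in\R^d .
\]
The potential is often an average over a large data set or over the random seed of a simulation. A single term of the average is then cheap to access, while $f$ itself is expensive.

Ozgul, Li, Mahdavi and Wang~\cite{OLMW25} obtained quantum speedups in this setting by inserting quantum mean estimation into variance-reduced Langevin and Hamiltonian Monte Carlo. For an average of $n$ terms, they lowered the $n^{1/2}/\epsilon$ term in the classical bound of~\cite{KS22} to $n^{1/3}/\epsilon$. Their bounds are polynomial in $1/\epsilon$, and every gradient estimate carries a factor $\sqrt d$ from multivariate mean estimation. Classical algorithms have since improved. Chen, Chewi, Daskalakis and Rakhlin~\cite{CCDR26b} use $\tO(n+\kappa\sqrt{nd})$ component gradients, where $\kappa$ is the condition number, with polylogarithmic dependence on $1/\epsilon$. At high accuracy this is smaller than all the finite-sum bounds of~\cite{OLMW25}. This leads to the following question.

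\begin{question}\label{q:main}
Is there a quantum speedup for high-accuracy sampling with stochastic oracles that holds in every dimension and against every classical algorithm? If so, how large can it be?
\end{question}

We show that the speedup is quadratic when $n$ is large. The starting observation is that a sampler has no need for an accurate gradient, because it adds Gaussian noise to the gradient anyway. It only needs a draw from $\N(\nabla f(x),s^2I)$ for a suitable $s$. A quantum computer can produce such a draw directly. If the stochastic gradient has variance $\sigma^2$, this takes $\tO(1+\sigma/s)$ queries in any dimension.

\subsection{Quantum Oracle Model}
Let $f(x)=\E_\xi f(x;\xi)$, where the seed $\xi$ has a known distribution on $[n]$ and each $f(\cdot;\xi)$ is differentiable. The uniform distribution gives a finite sum. When $\xi$ is the seed of a simulation, $n$ may be exponentially large, and the relevant bounds are those that do not involve $n$. We use the two oracles of~\cite{OLMW25}.

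\medskip\noindent\textbf{Stochastic gradient oracle.} $O_{\nabla f}\ket{x}\ket{\xi}\ket{w}=\ket{x}\ket{\xi}\ket{w+\nabla f(x;\xi)}$.

\medskip\noindent\textbf{Stochastic evaluation oracle.} $O_{f}\ket{x}\ket{\xi}\ket{w}=\ket{x}\ket{\xi}\ket{w+f(x;\xi)}$.

\medskip
A query is one use of an oracle, its inverse, or a controlled version of either. As in~\cite{OLMW25}, we count only queries, and we treat oracle answers and arithmetic as exact. Our query bounds hold in expectation, as do those of the unbiased estimators used there. A classical algorithm may choose $(x,\xi)$ adaptively and receives both $f(x;\xi)$ and $\nabla f(x;\xi)$.

\subsection{Main Contributions}
Below, $L$ is the smoothness constant, $\alpha$ is the log-Sobolev constant, $\kappa=L/\alpha$, and $\Delta$ and $\sigma^2$ bound the optimality gap and the gradient variance at the starting point. Table~\ref{tab:results} compares the results with earlier work.

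\medskip\noindent\textbf{Mean estimation with Gaussian error.}
For a random vector with $\E\|X\|^2\le v^2$, we sample from $\N(\E X,s^2I)$ to total variation error $\eta$ with $(v/s)\cdot\mathrm{polylog}(2+v/s,1/\eta)$ expected queries (Theorem~\ref{thm:gm}).

\medskip\noindent\textbf{Sampling via the gradient oracle.}
For smooth components we reach KL error $\epsilon$ with $\tO(\kappa\sqrt{d+\Delta}+\min\{n,\sigma/\sqrt\alpha\})$ queries (Theorem~\ref{thm:main}). We write the gradient as a sum of increments over dyadic time intervals and estimate each increment only once. Each time scale then costs $\tO(1)$ queries per step, and no full gradient is needed after the first. For strongly convex finite sums the bound is $\tO(n+\kappa\sqrt d)$ from any starting point (Corollary~\ref{cor:start}).

\medskip\noindent\textbf{Bounded variance and the evaluation oracle.}
If only $f$ is smooth and the gradient variance is at most $\sigma^2$ everywhere, the same theorem gives $\tO(\kappa\sqrt d+\sigma\sqrt{\kappa/\alpha}\,d^{1/4})$ queries for $\Delta=\tO(d)$. Our upper bounds also hold for the evaluation oracle, under a regularity assumption whose constants do not enter the query count (Theorem~\ref{thm:eval}).

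\medskip\noindent\textbf{Lower bounds.}
For smooth components, quantum algorithms need $\Omega(\min\{n,Q\})$ queries and classical algorithms need $\Omega(\min\{n,Q^2\})$, where $Q=\kappa\sqrt{d+\Delta}+\sigma/\sqrt\alpha$ (Theorem~\ref{thm:lower}). This determines the quantum complexity up to logarithmic factors for $n\ge\kappa\sqrt{d+\Delta}$ and answers Question~\ref{q:main}.

\medskip
We do not claim optimality for smaller $n$. When $n$ is polynomially smaller than $\sqrt d$, running~\cite{GYH26} with full gradients can be cheaper. We also do not know whether our bound under bounded variance alone is tight.

\begin{table}[t]
\centering\small
\caption{Query bounds up to logarithmic factors, for $L=1$ and $\Delta=\tO(d)$, with $\bar\sigma=\sigma/\sqrt\alpha$. The error $\epsilon$ is measured in the listed metric, and $\nu>0$ is any fixed constant. The HMC rows assume strong convexity and include the first full gradient. Our rows hold under a log-Sobolev inequality, and they imply the same bounds in $\TV$ and $\W_2$.}
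\label{tab:results}
\begin{tabular}{@{}lllll@{}}
\toprule
Noise model & Algorithm & Type & Metric & Queries\\
\midrule
Smooth components & \algname{QSVRG-LMC}~\cite{OLMW25} & quantum & $\KL$ & $\kappa^2(n\sqrt d+n^{1/3}d^{3/2}/\epsilon)$\\
 & \algname{QSVRG-HMC}~\cite{OLMW25} & quantum & $\W_2$ & $n+\kappa^{3/2}\sqrt d/\epsilon+\kappa^{3/4}d^{7/8}\sqrt n/\epsilon^{3/4}$\\
 & \algname{QCV-HMC}~\cite{OLMW25} & quantum & $\W_2$ & $n+\kappa^{9/4}d^{5/4}/\epsilon^{3/2}$\\
 & \cite{GYH26}, full gradients & classical & $\TV$ & $n\kappa(d+\kappa+1/\epsilon)^{\nu}$\\
 & \cite{CCDR26b} & classical & $\TV$ & $n+\kappa\sqrt{nd}$\\
 & Theorem~\ref{thm:main} & quantum & $\KL$ & $\min\{n,\bar\sigma\}+\kappa\sqrt d$\\
\midrule
Bounded variance & \algname{QZ-LMC}~\cite{OLMW25} & quantum & $\KL$ & $\kappa^2d^{3/2}\bar\sigma/\epsilon^{3/2}$\\
 & \cite{CCDR26b} & classical & $\TV$ & $\kappa\sqrt d\,(1+\bar\sigma^2/\epsilon)$\\
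 & Theorems~\ref{thm:main}, \ref{thm:eval} & quantum & $\KL$ & $\kappa\sqrt d+\sqrt\kappa\,d^{1/4}\bar\sigma$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Related Work}
Our base chain is the proximal sampler of~\cite{LST21}, analyzed under functional inequalities in~\cite{CCSW22}. Its implementation with step size about $1/(L\sqrt d)$ is due to~\cite{FYC23}. Our correction step uses first-order rejection sampling and the Gaussian path estimator of~\cite{CCDR26a,CCDR26b}. Under bounded variance, classical algorithms need $\Omega(1/\delta)$ queries for total variation error $\delta$~\cite{CCDR26b}, and~\cite{OW26} determines the expected classical complexity in fixed dimension. With exact gradients, the dimension dependence has recently been reduced to $d^{1/5}$ at high accuracy~\cite{CCLZ26} and to $d^{o(1)}$ at fixed accuracy~\cite{Ope26,GYH26}. Theorem~\ref{thm:lower} shows that $\sqrt d$ remains necessary with component queries when $n$ is large.

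Quantum walks have been applied to continuous sampling with exact oracles~\cite{CLL22}, mini-batch gradients~\cite{OLMW24}, and components that depend on few coordinates~\cite{LWJ26}. The work closest to ours is~\cite{OLMW25}, which relies on the mean estimators of~\cite{CHJ22,SZ23}. Like~\cite{CHJ22}, we write directional means into a phase and read them out with the Fourier transform of Jordan~\cite{Jor05}. Splitting a variable into dyadic ranges goes back to~\cite{Hei02,Mon15}, and Gaussian windows for phase estimation appear in~\cite{CGW25}. The closest precursor of Theorem~\ref{thm:gm} is the quantum isotropifier of Marsden, O'Carroll, Sidford and Zhang~\cite{MOSZ25}, an unbiased estimator whose error is small in each direction with high probability. We control the whole law of the error, which is what allows it to replace the sampler's noise.

Several other classical ideas enter the construction. Counting gradient noise as part of the injected noise is used in stochastic gradient Langevin dynamics~\cite{VZT16}. Shifting the auxiliary variable by the gradient appears in~\cite{TP18}. The dyadic decomposition is that of the binary tree mechanism in differential privacy~\cite{DNPR10,CSS11}, and tree-based variance reduction is used in~\cite{AFKT21}.

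\subsection{Notation and Glossary}
We write $\|\cdot\|$ for the Euclidean norm, $f^\star=\inf f$, and $\clip_C(t)=\max\{-C,\min\{C,t\}\}$. A function is $L$-smooth if its gradient is $L$-Lipschitz. The symbols $\TV$, $\KL$ and $\W_2$ denote total variation distance, Kullback--Leibler divergence and $2$-Wasserstein distance, and $\FI(\rho\|\pi)=\E_\rho\|\nabla\log(\rho/\pi)\|^2$. Two laws are \emph{$\eta$-close} if their total variation distance is at most $\eta$. In numerical factors, $\pi$ is the circle constant. The notation $\tO$ hides polylogarithmic factors in $\kappa$, $d$, $\Delta$, the inverse error, and the noise levels that appear in the bound, measured in units of $\sqrt\alpha$. It hides no dependence on $n$.

We use two Gaussian facts throughout. For $\zeta\sim\N(0,I_d)$,
\begin{equation}\label{eq:gauss}
\E e^{\|\zeta\|^2/4}=2^{d/2},\qquad\text{so}\qquad \Pr[\|\zeta\|^2>4(d+t)]\le e^{-t}.
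\end{equation}
Also, $\N(\mu,s^2I)$ and $\N(\mu',s^2I)$ are $\|\mu-\mu'\|/(2s)$-close.

\subsection{Organization of the paper}
Section~\ref{sec:gm} constructs the mean estimator. Sections~\ref{sec:grad} and~\ref{sec:eval} give the samplers for the two oracles. Section~\ref{sec:lower} proves the lower bounds, and Section~\ref{sec:opt} gives an application to optimization. The appendices contain the proofs of the technical lemmas.

\section{Quantum Mean Estimation with Gaussian Error}\label{sec:gm}
A \emph{sampling unitary} for a finitely supported random vector $X\in\R^d$ is a unitary $U$ with $U\ket0=\sum_x\sqrt{\Pr[X=x]}\ket x\ket{\phi_x}$ for some unit vectors $\ket{\phi_x}$. A \emph{call} is one use of $U$ or $U^\dagger$, possibly controlled. For example, $\nabla f(x;\xi)-\nabla f(y;\xi)$ has a sampling unitary that makes $O(1)$ gradient queries.

\subsection{Quantum and Classical Tools}
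The first lemma collects two results of Low and Chuang~\cite{LC19,LC17}, in the form that follows from Theorems~58 and~30 in the full version of~\cite{GSLW19}.

\begin{lemma}\label{lem:qsvt}
Let $\eta\in(0,1/2)$.
\begin{enumerate}
\item[(a)] Let $V$ be a unitary such that $H=(\bra0\otimes I)V(\ket0\otimes I)$ is Hermitian, and let $t>0$. There is a circuit with $O(t+\log(1/\eta))$ calls to $V$ that maps every state $\ket0\ket\psi$ to within distance $\eta$ of $\ket0e^{itH}\ket\psi$.
\item[(b)] Let $U$ be a unitary, $\Pi$ a known projector, and $\gamma\ge2$. There is a circuit $U'$ with one extra qubit and $O(\gamma\log(\gamma/\eta))$ calls to $U$ with the following property. If $\Pi U\ket0=a\ket\psi$ for a unit vector $\ket\psi$ and $0\le\gamma a\le1/2$, then $(\ket0\!\bra0\otimes\Pi)U'\ket0=a'\ket0\ket\psi$ with $|a'-\gamma a|\le\eta\gamma a$.
\end{enumerate}
\end{lemma}

The Fourier transform of a Gaussian wave packet with a linear phase is a shifted Gaussian. The next lemma states this on a finite grid.

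\begin{lemma}[Gaussian readout]\label{lem:readout}
Let $B\ge0$ and $\eta\in(0,1)$. There are a finite grid in $\R^d$ with spacing $\tau\le1$, a distribution $q$ on the grid, and a unitary $F$ with the following properties.
\begin{enumerate}
\item[(a)] $\E_{u\sim q}e^{\langle u,w\rangle}\le2e^{\|w\|^2/8}$ for all $w\in\R^d$.
\item[(b)] Let $\|\mu\|\le B$. Measure $F\sum_u\sqrt{q(u)}e^{i\langle u,\mu\rangle}\ket u$ and add a uniform vector from $[-\tau/2,\tau/2]^d$. The result is $\eta$-close to $\N(\mu,I)$.
\end{enumerate}
\end{lemma}

The last tool is first-order rejection sampling~\cite{CCDR26a}. Let $a\sim\N(0,I_d)$, let $W$ be a real random variable that can be drawn conditionally on $a$, and fix a level $C\in(0,1]$. A \emph{trial} draws $a$, then $M\sim\mathrm{Poisson}(2C)$, and then $W_1,\dots,W_M$ independently given $a$. It accepts with probability
\[
\prod_{i=1}^M\frac{C+\clip_C(W_i)}{2C}.
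\]
The procedure repeats trials until one accepts and returns that trial's $a$.

\begin{lemma}[Rejection sampling]\label{lem:fors}
The expected number of trials is at most $e^2$, and the expected number of draws of $W$ is at most $2e^2C$. If $\E W=0$ and $\E e^{|W|}<\infty$, then the output is $\E[e^{|W|}\one\{|W|>C\}]$-close to the law with density proportional to $\exp(-\|a\|^2/2+\E[W\mid a])$.
\end{lemma}

Lemmas~\ref{lem:readout} and~\ref{lem:fors} are proved in Appendix~\ref{app:gm}.

\subsection{Bounded Random Vectors}
The cost in the next lemma has no additive constant, so it can be much smaller than one. This is what later handles heavy tails.

\begin{lemma}\label{lem:bounded}
Suppose $\|X\|\le B$ almost surely. Let $\eta\in(0,1)$ and $\ell=\log(5(1+B)/\eta)$. One can output a vector that is $\eta$-close to $\N(\E X,I)$ with $O(B\ell^{3/2})$ expected calls to a sampling unitary $U$ for $X$.
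\end{lemma}
\begin{proof}
Set $C=2B\sqrt\ell$.

\emph{Case $C<1$.} Run rejection sampling at level $C$ with $W=\langle a,X\rangle$, where each draw measures a fresh copy of $U\ket0$. Then $\E W=0$, the target law is $\N(\E X,I)$, and the expected cost is $O(C)$. Given $X$, the variable $W$ is a centered Gaussian with variance at most $B^2\le1/4$. By Cauchy--Schwarz, the error is at most
\[
(\E e^{2|W|})^{1/2}\Pr[|W|>C]^{1/2}\le(2e^{2B^2})^{1/2}(2e^{-2\ell})^{1/2}\le3e^{-\ell}\le\eta.
\]

\emph{Case $C\ge1$.} Take the grid of Lemma~\ref{lem:readout} with error $\eta/5$. Let $T$ rotate one extra qubit, controlled on $\ket u\ket x$, so that the amplitude of $\ket0$ becomes $\clip_C(\langle u,x\rangle)/C$. Then $V=U^\dagger TU$ satisfies the hypothesis of Lemma~\ref{lem:qsvt}(a) with
\[
H=\frac1C\sum_u\E_X[\clip_C\langle u,X\rangle]\,\ket u\!\bra u .
\]
Apply $e^{iCH}$ to $\sum_u\sqrt{q(u)}\ket u$ with error $\eta/5$, and then apply the readout. This takes $O(C+\ell)=O(C\ell)$ calls.

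It remains to bound the effect of clipping. For $\|x\|\le B$, Lemma~\ref{lem:readout}(a) gives $\Pr_u[|\langle u,x\rangle|>t]\le4e^{-t^2/(2B^2)}$. By Jensen's inequality, the squared distance between the states with clipped and unclipped phases is at most
\[
\E_{u,X}(|\langle u,X\rangle|-C)_+^2\le\int_0^\infty8t\,e^{-(C+t)^2/(2B^2)}\,\mathrm dt\le8B^2e^{-2\ell}\le(3\eta/5)^2 .
\]
The unclipped phase is $\langle u,\E X\rangle$. The three errors sum to at most $\eta$.
\end{proof}

\subsection{Random Vectors with a Finite Second Moment}

\begin{theorem}[Main Theorem for \GM]\label{thm:gm}
Let $v,s>0$ and $\eta\in(0,1/2)$. Given a sampling unitary for $X\in\R^d$, there is an algorithm $\GM(X,v,s,\eta)$ that makes
\[
O\!\left(\frac vs\,\log^4\frac{2+v/s}{\eta}\right)
\]
calls in expectation, whatever the law of $X$. If the promise $\E\|X\|^2\le v^2$ holds, its output is $\eta$-close to $\N(\E X,s^2I)$.
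\end{theorem}
\begin{proof}
By rescaling, assume $s=1$. Put $\ell=\log((2+v)/\eta)$, $R=\lceil\log_2((1+v)/\eta)\rceil$ and $\eta'=\eta/(6(1+v))$. Define the shells
\[
S_0=\{x:\|x\|\le4v\},\qquad S_j=\{x:2^{j+1}v<\|x\|\le2^{j+2}v\}\quad(1\le j\le R).
\]
We replace each shell by a small bounded vector with almost the same mean. Let $X_0=X\one\{X\in S_0\}$. For $j\ge1$, apply Lemma~\ref{lem:qsvt}(b) with $\gamma=2^j$, error $\eta'$, and $\Pi$ the projector onto values in $S_j$. In a new register write $4^{-j}x$ if the extra qubit is $0$ and the value $x$ lies in $S_j$, and write $0$ otherwise. This is a sampling unitary for a vector $X_j$. For every $j\ge0$ we have $\|X_j\|\le4v2^{-j}$, and one call for $X_j$ costs $O(2^j\ell)$ calls for $X$.

Apply Lemma~\ref{lem:bounded} to $\sqrt{R+1}\,X_j$ and rescale, to sample $\N(\E X_j,I/(R+1))$ with error $\eta/(2(R+1))$. Do this independently for $j=0,\dots,R$ and output the sum. The expected number of calls is
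\[
\sum_{j=0}^RO(2^j\ell)\cdot O\big(v2^{-j}\sqrt{R+1}\,\ell^{3/2}\big)=O(v\ell^4).
\]
The output is $\eta/2$-close to $\N(\sum_j\E X_j,I)$. None of this used the promise.

Now assume the promise. For $j\ge1$, Markov's inequality gives $\Pr[X\in S_j]\le4^{-j-1}$, so the condition $\gamma a\le1/2$ holds. Amplification preserves the conditional law of $X$ on $S_j$. Hence $\E X_j=c_j\E[X\one\{X\in S_j\}]$ for a scalar $c_j$ with $|c_j-1|\le3\eta'$, and
\[
\Big\|\sum_{j=0}^R\E X_j-\E X\Big\|\le3\eta'\,\E\|X\|+\frac{\E\|X\|^2}{2^{R+2}v}\le\frac\eta2+\frac\eta4 .
\]
This shift of the mean adds at most $\eta/2$ to the error.
\end{proof}

When only the variance is bounded, we first subtract a rough center. The following lemma is standard, and its proof is in Appendix~\ref{app:gm}.

\begin{lemma}[Centering]\label{lem:center}
If $\E\|X-\E X\|^2\le\sigma^2$ and $\eta\in(0,1/2)$, then $O(\log(1/\eta))$ classical samples yield a vector $c$ with $\|c-\E X\|\le6\sigma$, except with probability $\eta$.
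\end{lemma}

\section{Quantum Speedups for Sampling via Gradient Oracle}\label{sec:grad}
All constants in the following assumptions are known to the algorithm.

\begin{assumption}[Smoothness in Mean Square]\label{ass:smooth}
The potential $f$ is $L$-smooth, and there is $\varsigma\ge0$ such that for all $x,y$,
\[
\big(\E_\xi\|\nabla f(x;\xi)-\nabla f(y;\xi)\|^2\big)^{1/2}\le\omega(\|x-y\|),\qquad\text{where }\ \omega(t)=Lt+\varsigma .
\]
\end{assumption}

This covers both noise models of~\cite{OLMW25}. If every component is $L$-smooth, then $\varsigma=0$. In the \emph{bounded-variance model}, $f$ is $L$-smooth and $\E_\xi\|\nabla f(x;\xi)-\nabla f(x)\|^2\le\sigma^2$ for all $x$. The assumption then holds with $\varsigma=2\sigma$.

\begin{assumption}[Log-Sobolev Inequality]\label{ass:lsi}
There is $\alpha\in(0,L]$ with $\KL(\rho\|\pi)\le\FI(\rho\|\pi)/(2\alpha)$ for all $\rho$.
\end{assumption}

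This holds when $f$ is $\alpha$-strongly convex. We use three standard consequences~\cite{OV00,BGL14}. The covariance of $\pi$ is at most $I/\alpha$. Talagrand's inequality $\frac\alpha2\W_2(\rho,\pi)^2\le\KL(\rho\|\pi)$ holds. Every $1$-Lipschitz $\varphi$ satisfies $\pi(\varphi>\E_\pi\varphi+t)\le e^{-\alpha t^2/2}$.

\begin{assumption}[Starting Point]\label{ass:start}
We are given $\bar x$ with $f(\bar x)-f^\star\le\Delta$ and $\E_\xi\|\nabla f(\bar x;\xi)-\nabla f(\bar x)\|^2\le\sigma^2$. The value $\sigma=\infty$ is allowed.
\end{assumption}

\subsection{The Proximal Sampler with Gaussian Gradient Noise}
With step size $h$, the proximal sampler draws $y_k\sim\N(x_k,hI)$ and then draws $x_{k+1}$ from the density proportional to $\exp(-f(w)-\|w-y_k\|^2/(2h))$. Under Assumption~\ref{ass:lsi}, the law $\rho_k$ of $x_k$ satisfies~\cite[Theorem~3]{CCSW22}
\begin{equation}\label{eq:mix}
\KL(\rho_k\|\pi)\le(1+\alpha h)^{-2k}\,\KL(\rho_0\|\pi).
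\end{equation}

We use an equivalent form of this chain. Define
\[
r_x(w)=f(w)-f(x)-\langle\nabla f(x),w-x\rangle,\qquad \pi_{x,z}(w)\propto\exp\Big(-r_x(w)-\frac{\|w-z\|^2}{2h}\Big),
\]
and consider the update
\begin{equation}\label{eq:chain}
g_k\sim\N(\nabla f(x_k),I/h),\qquad z_k=x_k-hg_k,\qquad x_{k+1}\sim\pi_{x_k,z_k}.
\end{equation}
The point $y_k=z_k+h\nabla f(x_k)$ has law $\N(x_k,hI)$. Expanding the square shows that $r_{x_k}(w)+\|w-z_k\|^2/(2h)$ and $f(w)+\|w-y_k\|^2/(2h)$ differ by a term independent of $w$. So~\eqref{eq:chain} is exactly the proximal sampler. In this form we never need to learn $y_k$ or $\nabla f(x_k)$, and the last step involves only the gradient difference $\nabla r_x(w)=\nabla f(w)-\nabla f(x)$.

\subsection{The Quantum Proximal Sampler}
Fix $\delta\in(0,1/4]$ and a large absolute constant $C_0$. Set
\[
\lambda=C_0\log\frac{\kappa(d+\Delta)}\delta,\quad \eta=e^{-\lambda},\quad \Lambda=2\Delta+\frac d2\log(2e\kappa),\quad D=d+\Lambda+\lambda,\quad h=\frac1{8\lambda L\sqrt D}.
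\]
Let $K=2^J$ be the least power of two that is at least $\log(\Lambda/\delta^2)/(\alpha h)$, and let $s^2=1/((J+1)h)$. Then
\begin{equation}\label{eq:params}
D=\tO(d+\Delta),\qquad K=\tO(\kappa\sqrt{d+\Delta}),\qquad Kh=\tO(1/\alpha),\qquad K\eta\le\delta .
\end{equation}
The last inequality holds for large $C_0$ because $K$ is polynomial in $\lambda$ and $\kappa(d+\Delta)/\delta$.

For $1\le j<K$, let $m_j$ be the largest power of two dividing $j$, and let $m_0=K$. Define
\[
\mu_0=\nabla f(x_0),\qquad \mu_j=\nabla f(x_j)-\nabla f(x_{j-m_j}),\qquad I_j=\{j,\dots,j+m_j-1\}.
\]
The set $A_k=\{j:k\in I_j\}$ consists of $k$ and the numbers obtained from $k$ by repeatedly deleting the lowest nonzero binary digit, down to $0$. Therefore
\begin{equation}\label{eq:tree}
|A_k|\le J+1,\qquad \sum_{j\in A_k}\mu_j=\nabla f(x_k),\qquad \sum_{j=1}^{K-1}m_j=\frac{JK}2 .
\end{equation}

The increment $\mu_j$ is used in $m_j$ steps, and each of them needs an independent draw from $\N(\mu_j,s^2I)$. The average of these draws is a sufficient statistic for $\mu_j$. So all of them can be generated from one draw of $\N(\mu_j,s^2I/m_j)$. In $m_j$ steps the chain moves a distance proportional to $\sqrt{m_j}$, and the required standard deviation is proportional to $1/\sqrt{m_j}$. By Theorem~\ref{thm:gm}, the cost of this one draw is proportional to $m_j$, the number of steps that it serves.

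\begin{algorithm}[ht]
\caption{\algname{QPS} (quantum proximal sampler)}\label{alg:qps}
\begin{algorithmic}[1]
\STATE Draw $x_0\sim\rho_0=\N(\bar x,I/(2L))$.
\IF{$n\le\sigma/\sqrt\alpha$}
\STATE Compute $\nabla f(x_0)$ with $n$ queries and draw $G_0\sim\N(\nabla f(x_0),s^2I/K)$.
\ELSE
\STATE Obtain $c$ by applying Lemma~\ref{lem:center} to $\nabla f(\bar x;\xi)$.
\STATE $G_0=c+\GM\big(\nabla f(x_0;\xi)-c,\ 7\sigma+\omega(\sqrt{2D/L}),\ s/\sqrt K,\ \eta\big)$.
\ENDIF
\FOR{$k=0,\dots,K-1$}
\STATE If $k\ge1$, set $G_k=\GM\big(\nabla f(x_k;\xi)-\nabla f(x_{k-m_k};\xi),\ \omega(4\sqrt{m_khD}),\ s/\sqrt{m_k},\ \eta\big)$.
\STATE Draw independent $e_{k,i}\sim\N(0,s^2I)$ for $i\in I_k$, with average $\bar e_k$. Store $G_{k,i}=G_k+e_{k,i}-\bar e_k$.
\STATE Set $g_k=\sum_{j\in A_k}G_{j,k}+s\sqrt{J+1-|A_k|}\,\zeta_k$ with a fresh $\zeta_k\sim\N(0,I)$.
\STATE Set $z_k=x_k-hg_k$ and $x_{k+1}=\algname{Correct}(x_k,z_k)$.
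\ENDFOR
\STATE \textbf{Return} $x_K$.
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{$\algname{Correct}(x,z)$}\label{alg:correct}
\begin{algorithmic}[1]
\STATE Run rejection sampling at level $C=1$, drawing each $W$ given $a$ as follows.
\STATE \quad Draw $\theta$ uniformly from $[0,\pi/2]$ and $b\sim\N(0,I)$.
\STATE \quad Set $a_\theta=a\sin\theta+b\cos\theta$, \ $a'_\theta=a\cos\theta-b\sin\theta$, \ and $w=z+\sqrt h\,a_\theta$.
\STATE \quad Define the scalar $Y(\xi)=-\frac\pi2\sqrt h\,\langle a'_\theta,\nabla f(w;\xi)-\nabla f(x;\xi)\rangle$.
\STATE \quad Set $W=\GM\big(Y,\ 4\sqrt{\lambda h}\,\omega(6\sqrt{hD}),\ 1/\lambda,\ \eta\big)$.
\STATE \textbf{Return} $z+\sqrt h\,a$ for the accepted $a$.
\end{algorithmic}
\end{algorithm}

\subsection{Sampling under a Log-Sobolev Inequality}
The analysis uses three lemmas, which are proved in Appendix~\ref{app:sampling}. Assumptions~\ref{ass:smooth}--\ref{ass:start} are in force in all three.

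\begin{lemma}[Trajectory]\label{lem:traj}
We have $\rho_0\le e^\Lambda\pi$ pointwise. For the exact chain~\eqref{eq:chain} started from $\rho_0$, and for any fixed $i<j$ and $k$,
\[
\Pr\big[\|x_j-x_i\|>4\sqrt{(j-i)hD}\big]\le2\eta,\qquad \Pr\big[\|z_k-x_k\|>4\sqrt{hD}\big]\le2\eta .
\]
\end{lemma}

\begin{lemma}[Correction]\label{lem:correct}
For all $x,z$, $\algname{Correct}(x,z)$ makes $\tO(1+\varsigma\sqrt h)$ expected queries. If $\|z-x\|\le4\sqrt{hD}$, its output is $O(\eta)$-close to $\pi_{x,z}$.
\end{lemma}

\begin{lemma}[From $\TV$ to $\KL$]\label{lem:kl}
For $\epsilon\in(0,1/2)$ there are a number $\delta_\epsilon\ge1/\mathrm{poly}(\kappa,d,\Delta,1/\epsilon)$ and a query-free random map that sends every law $\delta_\epsilon$-close to $\pi$ to a law $\hat\rho$ with $\KL(\hat\rho\|\pi)\le\epsilon$.
\end{lemma}

\begin{theorem}[Main Theorem for \algname{QPS}]\label{thm:main}
Suppose Assumptions~\ref{ass:smooth}--\ref{ass:start} hold, and let $\epsilon\in(0,1/2)$. Run Algorithm~\ref{alg:qps} with $\delta$ a small constant multiple of $\delta_\epsilon$, and apply the map of Lemma~\ref{lem:kl}. The law $\hat\rho$ of the result satisfies
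\[
\max\Big\{\KL(\hat\rho\|\pi),\ \TV(\hat\rho,\pi)^2,\ \frac\alpha2\W_2(\hat\rho,\pi)^2\Big\}\le\epsilon .
\]
The expected number of queries to the stochastic gradient oracle is
\begin{equation}\label{eq:main}
\tO\left(\kappa\sqrt{d+\Delta}+\min\Big\{n,\frac\sigma{\sqrt\alpha}\Big\}+\varsigma\sqrt{\frac\kappa\alpha}\,(d+\Delta)^{1/4}\right).
\end{equation}
For $L$-smooth components the last term vanishes.
\end{theorem}
\begin{proof}
\emph{The ideal run.} Consider the run of Algorithm~\ref{alg:qps} in which each $G_j$ has conditional law exactly $\N(\mu_j,s^2I/m_j)$ and each correction returns an exact draw from $\pi_{x_k,z_k}$. The conditional law of $G_j-\mu_j$ does not depend on the past. So these errors, the $e_{j,i}$ and the $\zeta_k$ can all be drawn independently in advance. The vectors
\[
G_{j,i}-\mu_j=(G_j-\mu_j)+e_{j,i}-\bar e_j,\qquad i\in I_j,
\]
are then centered and jointly Gaussian, and they are independent for different $j$. For $i,i'\in I_j$ their covariance is
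\[
\frac{s^2}{m_j}I+s^2\Big(\one\{i=i'\}-\frac1{m_j}\Big)I=s^2\one\{i=i'\}I .
\]
So they are independent $\N(0,s^2I)$ vectors over all pairs $(j,i)$. By~\eqref{eq:tree}, the errors $g_k-\nabla f(x_k)$ are independent with law $\N(0,(J+1)s^2I)=\N(0,I/h)$. The iterates up to $x_k$ are functions of $x_0$, the errors before step $k$, and the independent randomness of the corrections. Hence the ideal run is the chain~\eqref{eq:chain}.

Since $\alpha h\le1$, \eqref{eq:mix} and Lemma~\ref{lem:traj} give $\KL(\rho_K\|\pi)\le\Lambda e^{-\alpha hK}\le\delta^2$. By Pinsker's inequality, the ideal output is $\delta$-close to $\pi$.

\emph{The actual run.} Call a history \emph{good} if each of the following conditions holds as soon as its variables are defined:
\[
\|c-\nabla f(\bar x)\|\le6\sigma,\quad \|x_0-\bar x\|\le\sqrt{2D/L},\quad \|x_k-x_{k-m_k}\|\le4\sqrt{m_khD}\ \ (k\ge1),\quad \|z_k-x_k\|\le4\sqrt{hD}.
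\]
By Lemma~\ref{lem:center}, \eqref{eq:gauss} and Lemma~\ref{lem:traj}, the ideal run stays good except with probability $O(K\eta)$. On a good history, every call to $\GM$ in Algorithm~\ref{alg:qps} satisfies its promise. For $G_k$ with $k\ge1$ this is Assumption~\ref{ass:smooth}. For $G_0$ it follows from the triangle inequality in $L^2$, passing through $\nabla f(\bar x;\xi)$ and $\nabla f(\bar x)$.

By Theorem~\ref{thm:gm} and Lemma~\ref{lem:correct}, given a good history, each of the at most $2K$ subroutine outputs is $O(\eta)$-close to its ideal version. Couple the two runs optimally, one subroutine at a time, until they differ or the history stops being good. They differ with probability $O(K\eta)=O(\delta)$. So the actual $x_K$ is $O(\delta)$-close to $\pi$. Lemma~\ref{lem:kl} gives the $\KL$ bound. Pinsker's and Talagrand's inequalities give the other two bounds.

\emph{Queries.} By Theorem~\ref{thm:gm}, a call to $\GM$ costs its second argument divided by its third, up to logarithmic factors. For $G_k$ with $k\ge1$, this ratio is
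\[
\sqrt{J+1}\,\big(4m_kLh\sqrt D+\varsigma\sqrt{m_kh}\big)\le\sqrt{J+1}\;m_k\,(1+\varsigma\sqrt h).
\]
By~\eqref{eq:tree}, these calls cost $\tO(K(1+\varsigma\sqrt h))$ in total. By Lemma~\ref{lem:correct}, so do the corrections. By~\eqref{eq:params}, $K\sqrt h=\sqrt K\sqrt{Kh}=\tO(\sqrt{\kappa/\alpha}\,(d+\Delta)^{1/4})$. This accounts for the first and third terms of~\eqref{eq:main}.

Finally, $\sqrt K/s=\tO(\alpha^{-1/2})$. So $G_0$ costs $n$ queries if $n\le\sigma/\sqrt\alpha$, and $\tO(\sigma/\sqrt\alpha+\varsigma/\sqrt\alpha+\sqrt{\kappa D})$ queries otherwise. In both cases this is within~\eqref{eq:main}. These cost bounds hold whether or not the promises do.
\end{proof}

\subsection{Arbitrary Starting Points}
The Langevin bounds of~\cite{OLMW25} depend only logarithmically on the initial error. We obtain the same dependence by first reducing the gap.

\begin{corollary}\label{cor:start}
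Suppose Assumptions~\ref{ass:smooth}--\ref{ass:start} hold. The guarantee of Theorem~\ref{thm:main} can be achieved with the following expected numbers of queries, in which $\Delta$ enters only through logarithmic factors.
\begin{center}
\begin{tabular}{@{}lll@{}}
\toprule
 & $f$ is $\alpha$-strongly convex & log-Sobolev inequality only\\
\midrule
$\varsigma=0$ & $\tO(n+\kappa\sqrt d)$ & $\tO(n+\kappa^{3/2}\sqrt d)$\\
bounded-variance model & $\tO(\kappa\sqrt d+\kappa^{1/2}d^{1/4}\sigma/\sqrt\alpha)$ & $\tO(\kappa^{3/2}\sqrt d+\kappa^{3/4}d^{1/4}\sigma/\sqrt\alpha)$\\
\bottomrule
\end{tabular}
\end{center}
\end{corollary}
The proof is in Appendix~\ref{app:start}.

\section{Quantum Speedups for Sampling via Evaluation Oracle}\label{sec:eval}
Following~\cite{OLMW25}, we run Jordan's algorithm on each component and pass its output to mean estimation.

\begin{assumption}[Regular Components]\label{ass:reg}
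There are known finite constants $L'$ and $M'$ such that every $f(\cdot;\xi)$ is $L'$-smooth and $\|\nabla f(\bar x;\xi)\|\le M'$.
\end{assumption}

These constants affect only the numerical precision. Since there are finitely many seeds, they can be computed from $\Delta$, a finite $\sigma$, and the smallest seed probability whenever the expected smoothness constant of the components is bounded. That is the setting of the better zeroth-order bounds in~\cite{OLMW25}. Their weaker bounds do not require smooth components, and we do not treat that case for the evaluation oracle.

\begin{lemma}\label{lem:jordan}
Under Assumption~\ref{ass:reg}, for every $x$ and $\varepsilon'>0$ there is a unitary that makes two evaluation queries and, controlled on $\xi$, is a sampling unitary for a vector $\tilde g$ with $\E[\|\tilde g-\nabla f(x;\xi)\|^2\mid\xi]\le\varepsilon'^2$.
\end{lemma}
\begin{proof}
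Let $B=M'+L'\|x-\bar x\|$, and let $t,\eta'>0$ be small. Take the grid of Lemma~\ref{lem:readout} for the bound $B/t$ and error $\eta'$. With two queries, multiply each term of $\sum_u\sqrt{q(u)}\ket u$ by $\exp(if(x+\theta u;\xi)/(\theta t))$. Up to a term independent of $u$, this phase differs from $\langle u,\nabla f(x;\xi)/t\rangle$ by at most $\theta L'\|u\|^2/(2t)$. Choose $\theta>0$ so that this is at most $\eta'$ on the whole grid.

Apply $F$, call the register's value $y$, and compute the projection $\tilde g$ of $ty$ onto the ball of radius $B$. After adding the uniform vector, which has norm at most $\sqrt d$, the law of $y$ would be $2\eta'$-close to $\N(\nabla f(x;\xi)/t,I)$. So the mean squared error of $\tilde g$ is at most $4t^2d+8B^2\eta'$. This is at most $\varepsilon'^2$ for small $t$ and $\eta'$.
\end{proof}

\begin{theorem}[Main Theorem for the Evaluation Oracle]\label{thm:eval}
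If Assumption~\ref{ass:reg} also holds, then Theorem~\ref{thm:main} and Corollary~\ref{cor:start} hold with the same bounds on the number of stochastic evaluation queries.
\end{theorem}
\begin{proof}
Replace every component gradient by the vector of Lemma~\ref{lem:jordan}. Its cost does not depend on $\varepsilon'$, so $\varepsilon'$ may be chosen separately for each use. The algorithms use gradients in three ways.

First, each input to $\GM(\cdot,v,s',\eta)$ is an affine function of at most two component gradients, with classically known coefficients. Choose $\varepsilon'$ so that the input changes by at most $\min\{v,\eta s'\}$ in $L^2$, and use $2v$ in place of $v$. The promise is preserved, and the target Gaussian changes by at most $\eta/2$ in total variation.

Second, each full gradient is immediately perturbed by Gaussian noise of a known scale $s'$. Choosing $\varepsilon'\le\eta s'$ changes the resulting law by at most $\eta/2$.

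Third, Lemma~\ref{lem:center} is applied to approximate gradients. Its proof uses only the second moment about the true mean, so it holds with $\sigma+\varepsilon'$ in place of $\sigma$. Take $\varepsilon'\le\sqrt\alpha$ and run the algorithms with $\sigma+\sqrt\alpha$ in place of $\sigma$. This leaves the query bounds unchanged.
\end{proof}

For constant $L$ and $\alpha$, the bounded-variance model thus needs $\tO(\sqrt d+\sigma d^{1/4})$ evaluations. The corresponding bounds in~\cite{OLMW25} are $\tO(\sigma d^{3/4}\epsilon^{-3/2})$ in $\W_2$ and $\tO(\sigma d^{3/2}\epsilon^{-3/2})$ in $\KL$.

\section{Lower Bounds}\label{sec:lower}
We reduce from approximate counting. Call $\gamma\in(0,1]$ \emph{admissible} if $n(1+\gamma)/2$ is an integer.

\begin{lemma}\label{lem:count}
Let $\gamma$ be admissible, and let $b\in\{\pm1\}^n$ have average $\gamma$ or $-\gamma$. Finding the sign of the average with error at most $1/3$ takes $\Omega(1/\gamma)$ quantum queries and $\Omega(\min\{n,\gamma^{-2}\})$ classical queries to $b$.
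\end{lemma}
\begin{proof}
Nayak and Wu~\cite{NW99} show that distinguishing Hamming weights $l$ and $l'$ takes $\Omega(\sqrt{n/|l-l'|}+\sqrt{m(n-m)}/|l-l'|)$ quantum queries, where $m\in\{l,l'\}$ is farthest from $n/2$. Take $l,l'=n(1\pm\gamma)/2$.

The classical bound is standard. One query is always needed, so assume $\gamma\le1/2$. Permute $b$ uniformly at random, so that new queries sample without replacement. During the first $n/8$ queries, the conditional probabilities of $+1$ under the two hypotheses lie in $[1/8,7/8]$ and differ by at most $8\gamma/7$. So the transcripts of $T\le n/8$ queries have $\KL$ divergence $O(T\gamma^2)$, and Pinsker's inequality applies.
\end{proof}

\begin{theorem}[Lower Bounds]\label{thm:lower}
Let $\kappa\ge4$, $\Delta\ge1$, $\sigma\ge0$, and $Q=\kappa\sqrt{d+\Delta}+\sigma/\sqrt\alpha$. Suppose an algorithm's output is $\frac1{200}$-close to $\pi$ for every $\alpha$-strongly convex average of $n$ $L$-smooth quadratics that satisfies Assumption~\ref{ass:start} with $\bar x=0$. Even with both oracles, its worst-case expected number of queries is $\Omega(\min\{n,Q\})$. If the algorithm is classical, this number is $\Omega(\min\{n,Q^2\})$.
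\end{theorem}
\begin{proof}
Let $Q'=\max\{\kappa\sqrt{d+\Delta},\sigma/\sqrt\alpha\}\ge Q/2$. Let $\gamma$ be the least admissible number with $\gamma\ge1/Q'$, so that $\gamma\le1/Q'+2/n$. We encode a string $b$ with average $\pm\gamma$ in a Gaussian target $\pi_\pm$. Fix a unit vector $u$.

\emph{Case $Q'=\kappa\sqrt{d+\Delta}$.} Put $\theta=1/(4\sqrt{d+\Delta})$ and $\beta=2\alpha\theta/\gamma\le L/2$, and let
\[
f(x;i)=\tfrac12(2\alpha+\beta b_i)\|x\|^2-\sqrt{2\alpha\Delta}\,\langle u,x\rangle .
\]
The components are $L$-smooth because $2\alpha\le L/2$, and their gradients agree at $0$. The average has Hessian $A_\pm I$ with $A_\pm=2\alpha(1\pm\theta)\ge\alpha$. Its gap at $0$ is $\alpha\Delta/A_\pm\le\Delta$. The targets are $\pi_\pm=\N(\sqrt{2\alpha\Delta}\,u/A_\pm,\,I/A_\pm)$, and a Gaussian integral gives
\[
\int\sqrt{\pi_+\pi_-}=(1-\theta^2)^{d/4}\exp\Big(-\frac{\Delta\theta^2}{2(1-\theta^2)}\Big)\le e^{-\theta^2(d+\Delta)/4}=e^{-1/64}.
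\]

\emph{Case $Q'=\sigma/\sqrt\alpha$.} Put $\beta=\sqrt\alpha/\gamma\le\sigma$, and let $f(x;i)=\alpha\|x\|^2-\beta b_i\langle u,x\rangle$. The components are $L$-smooth, the gradient variance is at most $\sigma^2$, and the gap at $0$ is $1/4$. The targets are $\pi_\pm=\N(\pm u/(2\sqrt\alpha),\,I/(2\alpha))$, and $\int\sqrt{\pi_+\pi_-}=e^{-1/4}$.

In both cases $\TV(\pi_+,\pi_-)\ge1-\int\sqrt{\pi_+\pi_-}>1/65$. So there is a fixed set $S$ with $\pi_+(S)-\pi_-(S)>1/65$. Since $1/65-2/200>1/200$, a constant number of runs of the sampler determines the sign with error at most $1/6$. Each oracle query is simulated by two queries to $b$. If the sampler makes at most $T$ expected queries, Markov's inequality lets us stop after $O(T)$ queries at an extra error of $1/6$. Lemma~\ref{lem:count} now gives both bounds.
\end{proof}

If $n\ge\kappa\sqrt{d+\Delta}$, then $\kappa\sqrt{d+\Delta}+\min\{n,\sigma/\sqrt\alpha\}\le2\min\{n,Q\}$. So for smooth components, Theorems~\ref{thm:main} and~\ref{thm:eval} are optimal up to logarithmic factors in this range. If $n\ge Q^2$, the quantum complexity is $\widetilde\Theta(Q)$ and the classical complexity is $\Omega(Q^2)$.

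\begin{remark}[Dependence on accuracy]
The classical lower bound of~\cite{CCDR26b,OW26} carries over to our model. Let $\delta\le1/10$ and $n=\lfloor\sigma^2/(100\alpha\delta^2)\rfloor\ge1$. Start with $f(x;i)=\alpha\|x\|^2/2$ for all $i$, and compare with the instance that adds $10\delta n\sqrt\alpha\,\langle u,x\rangle$ to one uniformly random component. Both instances have gradient variance at most $\sigma^2$, and their targets are at total variation distance at least $3\delta$. A classical algorithm with $T$ expected queries on the first instance meets the changed component with probability at most $T/n$. So error $\delta$ requires $T\ge\delta n=\Omega(\sigma^2/(\alpha\delta))$, whereas our expected cost is polylogarithmic in $1/\delta$. This separation concerns expected cost: our estimator makes expensive calls with small probability.
\end{remark}

\section{Application to Optimization}\label{sec:opt}
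The following bound improves the $\tO(\kappa^2d(n\sqrt d+d^{3/2}n^{1/3}/\epsilon))$ bound derived from sampling in~\cite{OLMW25}. The components need not be convex. For convex components, the accelerated method of~\cite{ZZF24} has better dependence on $\kappa$.

\begin{corollary}\label{cor:opt}
Let $f$ be $\alpha$-strongly convex, and let Assumptions~\ref{ass:smooth} and~\ref{ass:start} hold with $\varsigma=0$. With $\tO(n+\kappa\sqrt d)$ expected gradient queries, one can find a point $x$ with $f(x)-f^\star\le\epsilon$, except with probability $\delta$.
\end{corollary}
\begin{proof}
Let $x^\star$ be the minimizer and $\pi_\beta\propto e^{-\beta f}$. Convexity gives $f(x^\star+y/2)-f^\star\le(f(x^\star+y)-f^\star)/2$. A change of variables then gives $\E_{\pi_\beta}e^{\beta(f-f^\star)/2}\le2^d$, so
\[
\pi_\beta\big(\beta(f-f^\star)>2(d+t)\big)\le e^{-t}.
\]
Given a point with gap at most $\Gamma$, set $\beta=4(d+t)/\Gamma$. The potential $\beta f$ has condition number $\kappa$ and initial gap at most $4(d+t)$. By Theorem~\ref{thm:main}, we can sample $\pi_\beta$ to total variation error $e^{-t}$ with $\tO(n+\kappa\sqrt{d+t})$ queries. The sample has gap at most $\Gamma/2$ except with probability $2e^{-t}$. Repeat this stage $R=\lceil\log_2(2+\Delta/\epsilon)\rceil$ times with $t=\log(2R/\delta)$.
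\end{proof}

\appendix
\section{Technical Proofs for Mean Estimation}\label{app:gm}

\begin{proof}[Proof of Lemma~\ref{lem:readout}]
First let $d=1$. For a large even $N$, set $\tau=\sqrt{2\pi/N}$, $P=N\tau=2\pi/\tau$, and $\mathcal G=\tau\{-N/2,\dots,N/2-1\}$. Let $F\ket u=N^{-1/2}\sum_{y\in\mathcal G}e^{-iuy}\ket y$. For a Schwartz function $\varphi$, define
\[
\hat\varphi(y)=\frac1{\sqrt{2\pi}}\int\varphi(u)e^{-iuy}\,\mathrm du,\qquad [\varphi]=\sqrt\tau\sum_{u\in\mathcal G}\sum_{k\in\mathbb Z}\varphi(u+kP)\ket u .
\]
Since $e^{iPy}=1$ for $y\in\mathcal G$, Poisson summation gives
\[
\bra yF[\varphi]=\sqrt{\tau/N}\sum_{u\in\tau\mathbb Z}\varphi(u)e^{-iuy}=\sqrt\tau\sum_{k\in\mathbb Z}\hat\varphi(y+kP).
\]
That is, $F[\varphi]=[\hat\varphi]$.

Let $\psi(u)=(2/\pi)^{1/4}e^{-u^2}$, so that $\hat\psi(y)=(2\pi)^{-1/4}e^{-y^2/4}$. Then $\psi^2$ and $\hat\psi^2$ are the densities of $\N(0,1/4)$ and $\N(0,1)$. Take $\varphi(u)=\psi(u)e^{iu\mu}$, so that $\hat\varphi(y)=\hat\psi(y-\mu)$. If $P\ge4B$, then
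\[
\sqrt\tau\sum_{u\in\tau\mathbb Z\setminus\mathcal G}\big(|\varphi(u)|+|\hat\varphi(u)|\big)=O(\tau^{-1/2}e^{-P^2/64})=O(\tau).
\]
A Riemann sum with mesh $\tau$ for any translate of $\psi^2$ equals $1+O(\tau)$, because $\psi^2$ has bounded variation. So $Z=\tau\sum_{u\in\mathcal G}\psi(u)^2=1+O(\tau)$. Define $q(u)=\tau\psi(u)^2/Z$ on $\mathcal G$.

The identity $\psi(u)^2e^{uw}=e^{w^2/8}\psi(u-w/4)^2$ gives $\E_qe^{uw}\le(1+O(\tau))e^{w^2/8}$. Next, the state $\sum_u\sqrt{q(u)}e^{iu\mu}\ket u$ is within $O(\tau)$ of $[\varphi]$. Its image under $F$ is therefore within $O(\tau)$ of $\sqrt\tau\sum_{y\in\mathcal G}\hat\psi(y-\mu)\ket y$. So the outcome probabilities are within $O(\tau)$ in $\ell_1$ of $\tau\hat\psi(y-\mu)^2$. Since $\hat\psi^2$ has bounded variation, adding the uniform variable gives a law that is $O(\tau)$-close to $\N(\mu,1)$.

In dimension $d$, take tensor products. The constant in (a) becomes $(1+O(\tau))^d$, and the error in (b) becomes $O(d\tau)$. It suffices to take $\tau\le c\min\{\eta/d,1/(1+B)\}$ for a small absolute constant $c$.
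\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fors}]
Let $\bar w(a)=\E[\clip_C(W)\mid a]$. By the Poisson generating function, a trial with proposal $a$ accepts with probability $e^{\bar w(a)-C}\ge e^{-2}$. So the expected number of trials is at most $e^2$, and Wald's identity bounds the expected number of draws by $2e^2C$. Relative to $\N(0,I)$, the output has density proportional to $e^{\bar w}$.

Let $w(a)=\E[W\mid a]$. Then $\bar w\le C$ and $|w-\bar w|\le\E[(|W|-C)_+\mid a]$. By Jensen's inequality,
\[
|e^w-e^{\bar w}|\le e^C\,\E\big[e^{(|W|-C)_+}-1\mid a\big]\le\E\big[e^{|W|}\one\{|W|>C\}\mid a\big].
\]
The total variation distance between the two normalized laws is at most $\E|e^w-e^{\bar w}|/\E e^w$, and $\E e^w\ge e^{\E W}=1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:center}]
Take $\lceil8\log(1/\eta)\rceil$ samples. Each lies within $2\sigma$ of $\E X$ with probability at least $3/4$. By Hoeffding's inequality, more than half of them do, except with probability $\eta$. Output a sample $c$ that is within $4\sigma$ of more than half of the samples, or any sample if there is none. On the good event such a sample exists. The two majorities intersect, so $\|c-\E X\|\le6\sigma$.
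\end{proof}

\section{Technical Proofs for Sampling}\label{app:sampling}
Write $V=-\log\pi$, which differs from $f$ by a constant. Since $\pi$ has covariance at most $I/\alpha$, its entropy satisfies $\inf V\le\E_\pi V\le\frac d2\log(2\pi e/\alpha)$. Smoothness gives $\|\nabla f(\bar x)\|^2\le2L\Delta$ and $f(x)\le f(\bar x)+\|\nabla f(\bar x)\|^2/(2L)+L\|x-\bar x\|^2$. Hence
\begin{equation}\label{eq:V}
V(x)\le2\Delta+L\|x-\bar x\|^2+\frac d2\log\frac{2\pi e}\alpha .
\end{equation}

\subsection{The Trajectory}
\begin{proof}[Proof of Lemma~\ref{lem:traj}]
We have $\log\rho_0(x)=\frac d2\log(L/\pi)-L\|x-\bar x\|^2$, so~\eqref{eq:V} gives $\rho_0\le e^\Lambda\pi$. Every event for the chain started from $\rho_0$ therefore has at most $e^\Lambda$ times its probability for the chain started from $\pi$. It suffices to bound both probabilities by $2e^{-\Lambda-\lambda}$ for the stationary chain.

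We use a forward--backward decomposition in the manner of~\cite{LZ88}. Let $\phi$ be the density of $\N(0,hI)$. The stationary trajectory $(x_0,y_0,\dots,y_{K-1},x_K)$ has density
\[
\prod_{k=0}^K\pi(x_k)\prod_{k=0}^{K-1}\frac{\phi(y_k-x_k)\,\phi(y_k-x_{k+1})}{(\pi*\phi)(y_k)},
\]
which is invariant under time reversal. The vectors $y_k-x_k$ are independent with law $\N(0,hI)$. By reversal, so are the vectors $y_k-x_{k+1}$. Therefore
\[
x_j-x_i=\sum_{k=i}^{j-1}(y_k-x_k)-\sum_{k=i}^{j-1}(y_k-x_{k+1})
\]
is a difference of two vectors, each with law $\N(0,(j-i)hI)$. By~\eqref{eq:gauss}, each has norm at most $2\sqrt{(j-i)hD}$ except with probability $e^{-\Lambda-\lambda}$. This proves the first bound.

For the second bound we use the known fact that $\nabla f$ is sub-Gaussian under $\pi$ (see, e.g.,~\cite{AC24}). Indeed, smoothness gives $e^{-f(x)+\langle u,\nabla f(x)\rangle}\le e^{-f(x-u)+L\|u\|^2/2}$, so $\E_\pi e^{\langle u,\nabla f\rangle}\le e^{L\|u\|^2/2}$. Averaging over $u\sim\N(0,I/(2L))$ gives $\E_\pi e^{\|\nabla f\|^2/(4L)}\le2^{d/2}$. So $\|\nabla f(x_k)\|\le2\sqrt{LD}$ and $\|y_k-x_k\|\le2\sqrt{hD}$, each except with probability $e^{-\Lambda-\lambda}$. Since $z_k-x_k=(y_k-x_k)-h\nabla f(x_k)$ and $Lh\le1$, the second bound follows.
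\end{proof}

\subsection{The Correction Step}
\begin{proof}[Proof of Lemma~\ref{lem:correct}]
By Lemma~\ref{lem:fors}, the expected number of calls to $\GM$ is at most $2e^2$. For each call, the second argument divided by the third is $4\lambda^{3/2}(6Lh\sqrt D+\varsigma\sqrt h)=\tO(1+\varsigma\sqrt h)$. This proves the cost bound.

Now let $\|z-x\|\le4\sqrt{hD}$. First consider the ideal procedure, in which $W\sim\N(\E_\xi Y,\lambda^{-2})$ exactly. We have
\[
\E_\xi Y=-\frac\pi2\sqrt h\,\langle a'_\theta,\nabla r_x(w)\rangle=-\frac\pi2\,\frac{\mathrm d}{\mathrm d\theta}\,r_x(z+\sqrt h\,a_\theta).
\]
Since $a_0=b$ and $a_{\pi/2}=a$, averaging over $\theta$ and $b$ gives
\[
\E[W\mid a]=-r_x(z+\sqrt h\,a)+\E_b\,r_x(z+\sqrt h\,b).
\]
Thus $\E W=0$, and $a\mapsto z+\sqrt h\,a$ maps the target law of Lemma~\ref{lem:fors} to $\pi_{x,z}$.

For fixed $\theta$, the vectors $a_\theta$ and $a'_\theta$ are independent standard Gaussians. Also $\|\nabla r_x(w)\|^2\le L^2\|w-x\|^2\le L^2h(32D+2\|a_\theta\|^2)$. Integrate over the noise in $W$ and over $a'_\theta$. Using $\pi^2/8\le2$ and $\lambda^2L^2h^2=1/(64D)$, we get
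\[
\E e^{\pm\lambda W}=e^{1/2}\,\E\exp\Big(\frac{\pi^2}8\lambda^2h\|\nabla r_x(w)\|^2\Big)\le e^{3/2}\,\E e^{\|a_\theta\|^2/(16D)}\le e^{3/2}2^{1/8}\le5 .
\]
The second inequality uses~\eqref{eq:gauss}, Jensen's inequality and $D\ge d$. When $|W|>1$ we have $|W|\le\lambda|W|+1-\lambda$. So $\E[e^{|W|}\one\{|W|>1\}]\le10e^{1-\lambda}$, and the ideal output is $O(\eta)$-close to $\pi_{x,z}$.

It remains to check the promise. Let $X=\nabla f(w;\xi)-\nabla f(x;\xi)$ and $\Sigma=\E_\xi XX^\top$. The matrix $\Sigma$ is independent of $a'_\theta$, and $\E_\xi Y^2=\frac{\pi^2}4h\,\langle a'_\theta,\Sigma a'_\theta\rangle$. By~\eqref{eq:gauss}, $\|w-x\|\le6\sqrt{hD}$ except with probability $\eta$, and then $\tr\Sigma\le\omega(6\sqrt{hD})^2$. If $\Sigma\ne0$, the ratio $\langle a'_\theta,\Sigma a'_\theta\rangle/\tr\Sigma$ is a convex combination of squared standard Gaussians. By Jensen's and Markov's inequalities, it exceeds $4\lambda$ with probability at most $\sqrt2\,\eta$. So, except with probability $3\eta$,
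\[
\E_\xi Y^2\le\pi^2\lambda h\,\omega(6\sqrt{hD})^2\le\big(4\sqrt{\lambda h}\,\omega(6\sqrt{hD})\big)^2 .
\]

In expectation, an ideal trial therefore has two calls, and at most $6\eta$ calls that violate the promise. Couple the actual and ideal procedures call by call. By Theorem~\ref{thm:gm}, a call that satisfies the promise separates them with probability at most $\eta$. By Wald's identity, they separate with probability at most $e^2(6\eta+2\eta)$.
\end{proof}

\subsection{From Total Variation to KL Divergence}
\begin{proof}[Proof of Lemma~\ref{lem:kl}]
Let the input law be $\delta$-close to $\pi$, with $\delta\le1/4$. Set
\[
R=\sqrt{d/L}+\sqrt{2\Lambda/\alpha}+\sqrt{2\log(1/\delta)/\alpha},\qquad \tau=\epsilon/(2Ld).
\]
The map first replaces any point outside the ball of radius $R$ about $\bar x$ by $\bar x$. It then adds $\N(0,\tau I)$ noise.

Talagrand's inequality and $\KL(\rho_0\|\pi)\le\Lambda$ give $\E_\pi\|x-\bar x\|\le\sqrt{d/L}+\sqrt{2\Lambda/\alpha}$. By concentration, $\pi$ has mass at most $\delta$ outside the ball. So the law after the first step is at total variation distance $t\le2\delta$ from $\pi$. Write it as $(1-t)\rho'+t\rho''$, where $\rho'\le\pi/(1-t)$ and $\rho''$ is supported in the ball.

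Adding the noise does not decrease differential entropy, and it increases the expectation of $V$ by at most $L\tau d/2=\epsilon/4$. Hence $\KL(\rho'*\N(0,\tau I)\|\pi)\le-\log(1-t)+\epsilon/4$. For $x$ in the ball, \eqref{eq:V} gives
\[
\KL(\N(x,\tau I)\|\pi)\le V(x)+\frac\epsilon4-\frac d2\log(2\pi e\tau)\le2\Delta+LR^2+\frac d2\log\frac{2\kappa d}\epsilon+\frac\epsilon4 .
\]
By convexity of $\KL$ and the inequality $-(1-t)\log(1-t)\le t$,
\[
\KL(\hat\rho\|\pi)\le\frac\epsilon4+2\delta\Big(1+2\Delta+LR^2+\frac d2\log\frac{2\kappa d}\epsilon\Big).
\]
Since $LR^2\le3d+6\kappa\Lambda+6\kappa\log(1/\delta)$, an inverse polynomial $\delta=\delta_\epsilon$ makes this at most $\epsilon$.
\end{proof}

\subsection{Reducing the Initial Gap}\label{app:start}
\begin{proof}[Proof of Corollary~\ref{cor:start}]
We find a point with gap $\tO(d)$ in the strongly convex case and $O(\kappa d)$ in the log-Sobolev case, with failure probability $O(\delta)$. We then run Algorithm~\ref{alg:qps} from that point, taking $\sigma=\infty$ in the first row of the table. Finally we apply Lemma~\ref{lem:kl} with the original $\bar x$ and $\Delta$. Substituting the new gap in~\eqref{eq:main} gives the table. Below, $\lambda$ and $\eta$ are defined from the original $\Delta$.

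\emph{Strongly convex case.} Use the halving stages from the proof of Corollary~\ref{cor:opt} with $t=\lambda$, as long as $\Gamma>4(d+\lambda)$. In these stages $\beta<1$. So the noise level $\beta\sigma/\sqrt{\beta\alpha}$ of $\beta f$ is at most $\sigma/\sqrt\alpha$, and each stage is within the claimed bound in both rows.

\emph{Log-Sobolev case.} We first show that for all $x$,
\begin{equation}\label{eq:PL}
f(x)-f^\star\le\|\nabla f(x)\|^2/\alpha+5\kappa d .
\end{equation}
Let $\rho=\N(x,I/L)$. Since $\|\nabla\log(\rho/\pi)(w)\|\le\|\nabla f(x)\|+2L\|w-x\|$, we have $\FI(\rho\|\pi)\le2\|\nabla f(x)\|^2+8Ld$. Smoothness and $\int e^{-V}=1$ give $\inf V\ge\frac d2\log(2\pi/L)$. Hence
\[
\KL(\rho\|\pi)\ge V(x)-\frac d2-\frac d2\log\frac{2\pi e}L\ge f(x)-f^\star-d .
\]
Assumption~\ref{ass:lsi} now gives~\eqref{eq:PL}.

Suppose $x_0$ has gap at most $\Gamma$, where $\Gamma\ge40\kappa d$. Take $m=\lceil3\kappa\rceil\le4\kappa$ steps $x_{k+1}=x_k-g_k/L$, and assume for now that
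\begin{equation}\label{eq:err}
\|g_k-\nabla f(x_k)\|^2\le\alpha\Gamma/8\qquad(0\le k<m).
\end{equation}
With $E_k=f(x_k)-f^\star$, smoothness and~\eqref{eq:PL} give
\[
E_{k+1}\le E_k-\frac{\|\nabla f(x_k)\|^2}{2L}+\frac{\alpha\Gamma}{16L}\le E_k-\frac1{2\kappa}\Big(E_k-\frac\Gamma4\Big).
\]
So $E_m\le\Gamma/4+\frac34e^{-3/2}\Gamma\le\Gamma/2$. Summing the first inequality gives $\sum_{k<m}\|\nabla f(x_k)\|^2\le\frac52L\Gamma$, and therefore $\sum_{k<m}\|g_k\|^2\le6L\Gamma$. It remains to achieve~\eqref{eq:err}.

If $\varsigma=0$, we use the recursive estimator of~\cite{NLST17}. Let $s_1^2=\alpha\Gamma/(32m(d+\lambda))$. Draw $g_0\sim\N(\nabla f(x_0),s_1^2I)$ using $n$ queries, and set
\[
g_{k+1}=g_k+\GM\big(\nabla f(x_{k+1};\xi)-\nabla f(x_k;\xi),\ \|g_k\|,\ s_1,\ \eta\big).
\]
The promise always holds, because $L\|x_{k+1}-x_k\|=\|g_k\|$. With ideal calls, $g_k-\nabla f(x_k)\sim\N(0,(k+1)s_1^2I)$. So by~\eqref{eq:gauss} and Theorem~\ref{thm:gm}, \eqref{eq:err} holds except with probability $2m\eta$. We stop the stage early if the running sum of $\|g_k\|^2$ exceeds $6L\Gamma$, which cannot happen under~\eqref{eq:err}. By Cauchy--Schwarz, the expected cost of the stage is $n+\tO(\sqrt{6mL\Gamma}/s_1)=n+\tO(\kappa^{3/2}\sqrt d)$.

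In the bounded-variance model, let $s_2^2=\alpha\Gamma/(32(d+\lambda))\ge L/(1+\lambda)$. Draw each $g_k$ from $\N(\nabla f(x_k),s_2^2I)$ with error $2\eta$, using Lemma~\ref{lem:center} and Theorem~\ref{thm:gm} with $v=7\sigma$. Then~\eqref{eq:err} holds except with probability $3m\eta$. The stage costs $\tO(m(1+\sigma/\sqrt L))=\tO(\kappa+\sigma\sqrt{\kappa/\alpha})$ queries.

In both cases, $O(\log(2+\Delta))$ stages reduce the gap to at most $40\kappa d$. The total failure probability is $O(\kappa\eta\log(2+\Delta))=O(\delta)$.
\end{proof}

\end{document}
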